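\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Hodge level of toric complete intersections and rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a sufficient condition for rationality in terms of Hodge numbers. Let $X$ be a smooth complete intersection of ample divisors in a smooth projective toric variety, of dimension $n\ge 3$ and Hodge level $\ell$. We prove that $X$ is rational if $\ell=0$, and also if $n\ge\max(2^{\ell+1}+\ell,\,7\ell+21)$. This bound is optimal for every $\ell\ge5$. In particular, Orlov's rationality conjecture holds for these varieties in every dimension $n\ge3$.
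\end{abstract}

\maketitle

\section{Introduction}

Mirror Symmetry suggests that the singular fibers of a Landau--Ginzburg model measure how far the dual Fano variety is from being rational. In dimension three this is a theorem of Lee and Przyjalkowski, which extends a result of Katzarkov and Przyjalkowski for Picard rank one.

\begin{theorem}[\cite{LP25}]\label{theorem:LP}
A general member of a family of smooth Fano threefolds is rational exactly when its generic Landau--Ginzburg model has unipotent monodromy at all fibers that are reducible or non-reduced.
\end{theorem}

One half of this statement is an obstruction to rationality. Obstructions of a related kind are now available in higher dimension, see~\cite{KKPY25}. We are concerned with the other half, which says that a variety with sufficiently simple mirror fibers \emph{is} rational. For threefolds this half rests on the classification, so a different argument is needed in higher dimension.

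The conjectures of~\cite{KKP17} match the Hodge numbers of a Fano variety with invariants of the singular fibers of its mirror. We therefore measure complexity by the \emph{Hodge level}
\[
\ell(X)=\max\{|p-q| : h^{p,q}(X)\ne0\}.
\]
A variety has level $0$ if it has a full exceptional collection, and also if its quantum cohomology is generically semisimple~\cite{HMT09}. Fano threefolds of level $0$ are rational; this is the first case treated in~\cite{LP25}. Orlov conjectured that a full exceptional collection always implies rationality, but some hypothesis on the variety is necessary.

\begin{theorem}[{\cite[Theorem 1.5]{LZZ26}}]
There is a smooth weak Fano fourfold that has a full exceptional collection and is not stably rational.
\end{theorem}

The Fano case is open, see~\cite[Conjecture 1.9 and Question 1.12(a)]{LZZ26}. We study complete intersections in toric varieties, the main source of explicit Landau--Ginzburg models. Among them, small level does not by itself prevent irrationality.

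\begin{example}\label{example:sharp}
Let $\ell\ge1$ and $e\gg0$. Let $X\subset\PP^{\ell+1}\times\PP^{2^{\ell+1}-2}$ be a very general divisor of bidegree $(e,2)$. It has dimension $n=2^{\ell+1}+\ell-2$, and it is not stably rational by a theorem of Schreieder~\cite{Sch19}. The first multiple of its Newton polytope with an interior lattice point is the $2^\ell$-th one. Hence $\ell(X)=n+2-2^{\ell+1}=\ell$. The upper bound follows from~\cite{DK86}, and the lower bound from Proposition~\ref{prop:excess} below.
\end{example}

Our main result shows that this example is extremal.

\begin{theorem}\label{theorem:main}
Let $X$ be a smooth complete intersection of ample divisors in a smooth complex projective toric variety. Put $n=\dim X$ and $\ell=\ell(X)$, and assume that $n\ge3$.
\begin{enumerate}
\item If $\ell=0$, then $X$ is rational.
\item Suppose that $n\ge7\ell+21$ and that $X$ is general. Then either $X$ is rational, or it is birational to a fibration over $\PP^b$ whose generic fiber is a smooth complete intersection of $r\ge1$ quadrics, with $b+r\le\ell+2$.
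\item If $n\ge\max(2^{\ell+1}+\ell,\,7\ell+21)$, then $X$ is rational.
\end{enumerate}
\end{theorem}

There is no restriction on the Picard rank or on the number of equations, and $X$ need not be Fano. If $\ell\ge1$, then $n\equiv\ell\pmod 2$ by the Lefschetz theorem. Together with Example~\ref{example:sharp}, this gives the following.

\begin{corollary}
For $\ell\ge5$, the largest dimension of an irrational variety of level $\ell$ among the complete intersections of Theorem~\ref{theorem:main} is exactly $2^{\ell+1}+\ell-2$.
\end{corollary}

\begin{corollary}
Let $X$ be as in Theorem~\ref{theorem:main}. If $X$ has a full exceptional collection or generically semisimple quantum cohomology, then $X$ is rational.
\end{corollary}

\begin{remark}
Assuming the conjectures of~\cite{KKP17}, one can read the theorem on the mirror side when $X$ is Fano. Part (1) says that $X$ is rational if its mirror has only isolated critical points. Part (3) says that the mirror of an irrational $X$ has a fiber whose vanishing cohomology contributes level at least $\log_2n-O(1)$. This interpretation is not used in the proofs.
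\end{remark}

Complete intersections of small level were classified by Deligne and Rapoport in projective space~\cite{Ra72}, and by Przyjalkowski and Shramov in weighted projective spaces~\cite{PS20}. On the combinatorial side, the closest result is that of Dickenstein and Nill~\cite{DN10}. It describes the smooth $N$-dimensional polytopes whose first multiple with an interior lattice point has index at least $(N+3)/2$. For a hypersurface, our hypothesis gives only the bound $(N+1-\ell)/2$. In that range quadric fibrations appear, and the main work is to show that nothing else does.

Our results fall short of a criterion for all Fano varieties. We do not treat divisors that are only nef, and we do not address the question of~\cite{LP25} on non-unipotent monodromy. The following remains open even for $\ell=0$.

\begin{question}
Is every smooth Fano variety of level $\ell$ and Picard rank one rational, once its dimension is large in terms of $\ell$?
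\end{question}

Section~\ref{section:prelim} turns the bound on the level into a statement about lattice points and collects the required facts on smooth polytopes. Theorem~\ref{theorem:main} is proved in Section~\ref{section:proof}: parts (2) and (3) in Subsection~\ref{subsection:large}, and part (1) in Subsections~\ref{subsection:one} and~\ref{subsection:several}. Section~\ref{section:table} lists the resulting bounds.

\section{Polytopes of toric complete intersections}\label{section:prelim}

\subsection{Facets and linear sets}

Let $P$ be a smooth projective toric variety of dimension $N=n+k$. Let $L_1,\dots,L_k$ be ample divisors with polytopes $\Delta_1,\dots,\Delta_k$, and let $X$ be cut out by sections $F_i$ of $L_i$. Hodge numbers are constant in smooth projective families, and rationality specializes in such families~\cite{KT19}. So we assume from now on that the $F_i$ are general.

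The polytopes $\Delta_i$ have the same normal fan, and we identify their sets of faces. For a facet $\Pi$, let $x_\Pi\ge0$ be the lattice distance to $\Pi$. Its linear part does not depend on $i$. We write $x_j$ for $x_{\Pi_j}$, and put $x_J=\sum_{\Pi\in J}x_\Pi$ for a set $J$ of facets. A point $v$ \emph{avoids} $\Pi$ if $x_\Pi(v)>0$.

Each $\Delta_i$ is \emph{smooth}: every vertex lies on exactly $N$ facets, and their functions form a system of lattice coordinates. Its faces are smooth as well. We write $\Sigma_m$ for the unit simplex of dimension $m$. We will use three properties of smooth polytopes.
\begin{itemize}
\item[(P1)] Along an edge with exactly one endpoint on $\Pi$, the function $x_\Pi$ changes by $1$ at each lattice step.
\item[(P2)] A smooth polygon other than $\Sigma_2$ contains the point $(1,1)$ in the coordinates at any vertex. Indeed, otherwise all its vertices lie on the two axes, and smoothness leaves only $\Sigma_2$.
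\item[(P3)] The slice $\{x_\Pi=1\}$ is the convex hull of the first lattice points on the edges leaving $\Pi$. Indeed, no vertex has $0<x_\Pi<1$.
\end{itemize}
We also use that an affine function which is not maximal at a vertex increases along some edge at that vertex.

\begin{definition}
A \emph{linear set} is a set $J$ of at least $k$ facets with a common point such that $x_J\le1$ on every $\Delta_i$.
\end{definition}

\begin{lemma}\label{lemma:linear}
If there is a linear set, then $X$ is rational.
\end{lemma}

\begin{proof}
Use the affine chart of a vertex lying on all facets of $J$. The $F_i$ are affine linear in the variables indexed by $J$. The entries of the resulting $k\times(|J|+1)$ matrix are non-zero polynomials in the other variables, with independent general coefficients. So all maximal minors are non-zero. Over the field generated by the other variables, the solutions therefore form a linear space that meets the torus. Since $X$ is irreducible, it is rational.
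\end{proof}

\subsection{Hodge level and lattice points}

The next lemma is a standard consequence of the theory of residues and vanishing cycles.

\begin{lemma}\label{lemma:period}
Let $L$ be a very ample divisor on a smooth projective variety $W$ of dimension $M$. Assume that the projectively dual variety is a hypersurface. If $H^0(K_W+mL)\ne0$ for some $m\ge1$, then a smooth $Y\in|L|$ has level at least $M+1-2m$.
\end{lemma}

\begin{proof}
We may assume that $m\le M/2$. Fix a non-zero section $\omega$. A general singular member $\{F=0\}$ of $|L|$ has a single node, at a general point $p\in W$. In particular $\omega(p)\ne0$. Let $G$ be a general section of $L$, and put $Y_\tau=\{F=\tau G\}$.

The form $\omega/(F-\tau G)^m$ has a pole of order at most $m$. So its residue lies in $F^{M-m}H^{M-1}(Y_\tau)$, see~\cite{Gr69}. Choose coordinates near $p$ with $f=F/G=\sum z_j^2$. The form becomes $\varphi\,dz/(f-\tau)^m$ with $\varphi(0)\ne0$. Up to a non-zero constant, the period of its residue over the vanishing cycle $\delta_\tau$ is
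\[
\frac{d^{m-1}}{d\tau^{m-1}}\int_{\delta_\tau}\frac{\varphi\,dz}{df}
=\frac{d^{m-1}}{d\tau^{m-1}}\Big(\tau^{M/2-1}\big(C\varphi(0)+O(\tau)\big)\Big),\qquad C\ne0.
\]
This is non-zero for small $\tau\ne0$, because $m-1\le M/2-1$. Hence $F^{M-m}H^{M-1}(Y_\tau)\ne0$, which gives the claim.
\end{proof}

\begin{definition}
A \emph{collection} is a list of lattice points, each assigned to one of the $\Delta_i$, in which every $i$ occurs. Its \emph{excess} is its length minus $k$. It is \emph{free} if every facet is avoided by one of its points.
\end{definition}

\begin{proposition}\label{prop:excess}
Suppose that there is no linear set. If
\[
H^0(K_P+L_1+\dots+L_k+L_{i_1}+\dots+L_{i_t})\ne0,
\]
then $2t\ge n-\ell$. In particular, every free collection has excess at least $(n-\ell)/2$.
\end{proposition}

\begin{proof}
Let $W=\PP(L_1\oplus\dots\oplus L_k)$, and let $\xi$ be the tautological class. Then $W$ is a smooth toric variety of dimension $M=n+2k-1$, and $\xi$ is very ample. The $F_i$ define a smooth $Y\in|\xi|$. Its fibers over $P$ are $\PP^{k-1}$ over $X$ and $\PP^{k-2}$ elsewhere, so $\ell(Y)=\ell$. The hypothesis gives $H^0(K_W+(k+t)\xi)\ne0$. If the dual variety of $(W,\xi)$ is a hypersurface, then Lemma~\ref{lemma:period} yields $\ell\ge n-2t$.

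Otherwise, by a theorem of Di Rocco~\cite{DR06}, the variety $W$ is a projective bundle with linear fibers $\PP^e$, where $e>M/2$. In particular $e\ge k$, so a general line $C$ in such a fiber is not contracted in $P$. Thus $L_i\cdot C\ge1$. The classes $\xi-L_i$ are effective and these lines cover $W$, so $L_i\cdot C=1$. It follows that $-K_P\cdot C=-K_W\cdot C=e+1$.

Let $\mu_\Pi\ge0$ be the degree on $C$ of the toric divisor of $\Pi$. Then $\sum\mu_\Pi x_\Pi=1$ on each $\Delta_i$, and $\sum\mu_\Pi=e+1$. Every $x_\Pi$ takes the value $1$, so $\mu_\Pi\le1$. Any $e$ of the $e+1$ facets with $\mu_\Pi=1$ form a linear set, a contradiction.

Finally, the sum of the points of a free collection is an interior lattice point of the corresponding Minkowski sum. It therefore gives a section as in the statement.
\end{proof}

Free collections will be built one point at a time. The facets containing all points chosen so far cut out a face $\Phi$. The \emph{gain} of a new point at $\Phi$ is the number of these facets that it avoids. Adding the point increases $\dim\Phi$ by its gain. If $\Phi$ is a proper face, then every $\Delta_i$ has a lattice point of gain at least $1$.

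\subsection{Smooth polytopes with small gain}

In this subsection $\Delta$ is a single smooth polytope, and $I=\{\Pi_1,\Pi_2,\dots\}$ is the set of facets containing a face $\Phi$.

\begin{lemma}\label{lemma:gain1}
If $|I|\ge2$ and all lattice points have gain at most $1$ at $\Phi$, then $x_I\le1$ on $\Delta$.
\end{lemma}

\begin{proof}
Otherwise some vertex has, say, $x_1\ge2$, and hence $x_2=0$. The first lattice point on the edge leaving $\Pi_2$ must have $x_1=0$. This contradicts (P1).
\end{proof}

\begin{lemma}\label{lemma:gain2}
Suppose that $|I|\ge3$ and that all lattice points have gain at most $2$ at $\Phi$. Then either $x_I\le2$ on $\Delta$, or $x_J\le1$ on $\Delta$ for some $J\subset I$ with $|I\setminus J|\le2$.
\end{lemma}

\begin{proof}
\emph{Case 1: after renumbering, some vertex $u$ has $x_1\ge2$ and $x_2\ge1$.}
For $j\ge3$, the first lattice point on the edge from $u$ leaving $\Pi_j$ lies on $\Pi_1$ or on $\Pi_2$. By (P1) it lies on $\Pi_2$, it is a vertex, and $x_2(u)=1$. So $h=\sum_{j\ge2}x_j$ equals $1$ along these edges. We claim that $h$ is maximal at $u$.

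If not, then $x_2$ increases along another edge at $u$. This edge and the edge leaving $\Pi_3$ span a two-dimensional face. In its coordinates $(s,t)$ at $u$ we have
\[
x_3=t,\qquad x_2=1+\beta s-t,\qquad \beta\ge1.
\]
The second side at the vertex $(0,1)$ lies on $\Pi_2$. So the face contains $(1,1+\beta)$, as well as $(1,0)$. The point $(1,1)$ lies strictly between these two points. It avoids $\Pi_2$ and $\Pi_3$, so $x_1$ vanishes there. Since $x_1\ge0$, it also vanishes at $(1,0)$. This contradicts (P1).

\emph{Case 2: there is no such vertex.}
Suppose that $x_I$ attains its maximum $m\ge3$ at a vertex $u$. Then $u$ avoids only one facet of $I$, say $x_1(u)=m$. For $j\ge2$, the edge from $u$ leaving $\Pi_j$ is of one of two kinds. Either it has length $m$ and ends on $\Pi_1$, or it has length $1$ and ends at a vertex with $x_1=x_j=1$. Two edges of the first kind would give a point of gain $3$ by (P2). So the set $J$ of indices of the second kind satisfies $|I\setminus J|\le2$.

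We may assume that $2\in J$. Let $u'$ be the endpoint of the corresponding edge. For $j\in J\setminus\{2\}$, the function $x_1$ is negative at the point $(1,1)$ of the plane spanned by the edges leaving $\Pi_2$ and $\Pi_j$. By (P2), these edges span a unit triangle. Thus $x_J=1$ along the edge from $u'$ leaving $\Pi_j$.

Suppose that $x_J$ is not maximal at $u'$. Then $x_2$ increases along some edge at $u'$. Its endpoint has $x_2=1+\beta\ge2$, so it lies on all other facets of $I$. By (P1) this edge has length $1$. Consider the face spanned by it and by the edge $u'u$, with coordinates $(s,t)$ at $u'$ such that $u=(1,0)$. On this face
\[
x_2=1-s+\beta t,\qquad x_I=2+(m-2)s+(\beta-1)t.
\]
The second side at $u$ lies on $\Pi_2$, so it has direction $(\beta,1)$. The function $x_I$ increases along it, contrary to the choice of $u$. Hence $x_J\le1$.
\end{proof}

The last lemma of this subsection is needed only for level $0$. Recall that a lattice polygon without interior lattice points is $2\Sigma_2$ or has lattice width one~\cite{Rab89}. If it is smooth, it is therefore $\Sigma_2$, $2\Sigma_2$, or a \emph{trapezoid}. The latter has two parallel bases at lattice distance $1$ and two legs of length $1$.

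\begin{lemma}\label{lemma:polygon}
Suppose that $N\ge3$, that every $x_\Pi$ takes a value at least $2$ on $\Delta$, and that no two-dimensional face has an interior lattice point. Then $\Delta=2\Sigma_N$.
\end{lemma}

\begin{proof}
Suppose that some face $T$ is a trapezoid with a base of length at least $2$. Take coordinates at an endpoint of this base, with the base along $e_1$ and the leg along $e_2$. The function $x_2$ increases along some edge at the vertex $e_2$. We may assume that this edge lies in the face $T'$ spanned by $e_2$ and $e_3$. Then $T'$ is a trapezoid with bases parallel to $e_2$, one of length $1$ and one of length at least $2$.

The face spanned by $e_1$ and $e_3$ is a trapezoid with bases parallel to $e_1$. So $x_3\le1$ on the face spanned by $e_1,e_2,e_3$. This face is simple, hence a combinatorial prism over $T$. Its top is a quadrilateral with sides parallel to those of $T$. One side of the top is parallel to $e_2$ and has length at least $2$, so it is a base. It follows that $T$ is a parallelogram. The same argument applies to $T'$, which is not a parallelogram. Hence no such $T$ exists.

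So every two-dimensional face is $\Sigma_2$, a unit square, or $2\Sigma_2$. If all edges had length $1$, then $x_\Pi$ would be maximal at the end of an edge leaving $\Pi$, contrary to the hypothesis. Thus there is an edge from $0$ to $2e_1$, and all two-dimensional faces containing it are $2\Sigma_2$. The neighbours of $2e_1$ are then $0$ and the points $2e_j$, so $\Delta=2\Sigma_N$.
\end{proof}

\subsection{Fibrations into intersections of quadrics}\label{subsection:quadrics}

\begin{lemma}\label{lemma:relation}
Let $J$ be a non-empty set of facets with a common point. Suppose that $d_i=\max_{\Delta_i}x_J\le2$ for all $i$. Then there is a set $I\supsetneq J$ such that $x_I=d_i$ identically on $\Delta_i$ for all $i$.
\end{lemma}

\begin{proof}
The function $d_i-x_J$ is a combination, with positive integer coefficients, of the functions of the facets containing its zero set. These facets and coefficients depend only on the fan. We get $\sum\mu_\Pi x_\Pi=d_i$ on $\Delta_i$, where $\mu_\Pi\ge0$, and $\mu_\Pi\ge1$ for $\Pi\in J$. Clearly $\mu_\Pi\le2$.

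Suppose that $\mu_\Pi=2$. A lattice point with $x_\Pi=1$ lies on all other facets occurring in the relation. So their normals are part of a lattice basis, and all coefficients of the relation must be even. Then $x_J\le d_i/2$, which is absurd.
\end{proof}

Fix such a set $I$, with $|I|=c+1$. Call $j\in I$ \emph{good} if the facets in $I\setminus\{j\}$ have a common point, and \emph{bad} otherwise. For good $j$, these facets cut out the face $\Phi_j=\{x_j=d_i\}$, of dimension $b=N-c$. If some $d_i$ equals $1$, then all indices are good.

\begin{lemma}\label{lemma:midpoint}
Let $d_i=2$, let $j$ be good, and let $j'\in I\setminus\{j\}$. Then
\[
M_{jj'}=\Delta_i\cap\{x_j=x_{j'}=1\}
\]
is a non-empty lattice polytope. If $j'$ is also good, then every facet outside $I$ is avoided by a lattice point of $M_{jj'}$.
\end{lemma}

\begin{proof}
For the first claim, apply (P3) to the facet $\Phi_j$ of the face cut out by $I\setminus\{j,j'\}$. If $j'$ is good, then $M_{jj'}\supset\frac12(\Phi_j+\Phi_{j'})$. So a facet containing $M_{jj'}$ contains $\Phi_j$, and hence belongs to $I$.
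\end{proof}

We also need a classical rationality construction.

\begin{lemma}\label{lemma:Tsen}
Let $Y$ be a smooth complete intersection of $r$ quadrics, of dimension $e\ge1$, over $K=\CC(t_1,\dots,t_b)$. Then $Y$ is $K$-rational if $e>r2^b+r^2-r-2$. It is also $K$-rational if $r=2$ and $e\ge2^{b+1}$.
\end{lemma}

\begin{proof}
We first find an $(r-1)$-plane on $Y$. Let $U$ be a vector subspace of dimension $j\le r-1$ that is isotropic for all the quadrics. Its common orthogonal, taken modulo $U$, has dimension at least $e+r+1-j(r+1)$. Under the first hypothesis this exceeds $r2^b$. So $U$ can be enlarged, by the Tsen--Lang theorem~\cite{La52}.

Under the second hypothesis, the form $Q_1+\tau Q_2$ has at least $2^{b+1}+3$ variables. So its Witt index over $K(\tau)$ is at least $2$. By Amer's theorem~\cite{Am76}, the forms $Q_1$ and $Q_2$ then vanish on a common two-dimensional subspace defined over $K$.

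Write $Q_i=\sum_{a=1}^rA_{ia}(y)u_a+q_i(y)$, where $\{y=0\}$ is the plane just found. Suppose that $\det A(y)$ vanishes identically. Choose $y$ such that $A(y)$ has maximal rank, and non-zero vectors $\lambda,u$ with $\lambda^TA(y)=0$ and $A(y)u=0$. Maximality of the rank gives $\lambda^TA(y')u=0$ for all $y'$. Then $(u,0)$ is a singular point of $Y$, a contradiction. So the equations can be solved rationally for $u$.
\end{proof}

\section{Proof of Theorem~\ref{theorem:main}}\label{section:proof}

By Lemma~\ref{lemma:linear}, we may assume throughout that there is no linear set. Proposition~\ref{prop:excess} then applies. Moreover, Lemma~\ref{lemma:gain1} gives the following.
\begin{itemize}
\item[$(*)$] At every face of codimension at least $\max(k,2)$, some $\Delta_i$ has a lattice point of gain at least $2$.
\end{itemize}

\subsection{The case of large dimension}\label{subsection:large}

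Assume that $n\ge7\ell+21$.

\begin{lemma}\label{lemma:face}
There is a face $\Phi$ of dimension at most $3\ell+6$ at which all lattice points of all $\Delta_i$ have gain at most $2$. It is the smallest face containing a certain list of at most $\ell+3$ lattice points.
\end{lemma}

\begin{proof}
Start with a vertex of $\Delta_1$. Add points of gain at least $3$, taken from any of the polytopes, as long as this is possible and the current face has dimension at most $n$. Suppose that this stops after $s$ steps at a face $\Phi$ of dimension $b_0\ge3s$.

If $b_0\ge n+1$, then $s\le(n+3)/3$ and $\Phi$ has codimension at most $k-1$. One point from each of $\Delta_2,\dots,\Delta_k$ completes a free collection of excess $s$. Proposition~\ref{prop:excess} gives $n\le3\ell+6$, which is false.

Thus $b_0\le n$. By $(*)$, at most $\lceil(n+1-b_0)/2\rceil$ further points raise the dimension to $n+1$ or more. We then finish as before. This gives
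\[
n-\ell\le2s+n+2-b_0.
\]
Since $b_0\ge3s$, we get $s\le\ell+2$ and $b_0\le3\ell+6$.
\end{proof}

\begin{lemma}\label{lemma:I}
There is a set $I$ of $c+1$ facets with the following properties.
\begin{enumerate}
\item One has $x_I=d_i\in\{1,2\}$ on $\Delta_i$ for all $i$, and $b=N-c\le3\ell+8$.
\item There are fewer than $k$ bad indices, and no lattice point avoids two bad facets.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lemma:gain2} to each $\Delta_i$ at $\Phi$. If the first alternative always holds, let $J$ be the set of all facets containing $\Phi$.

Otherwise we may assume that $x_J\le1$ on $\Delta_1$, where $J$ omits at most two of these facets. We claim that $d_i=\max_{\Delta_i}x_J\le2$ for all $i$. Choose $\Pi_1,\Pi_2,\Pi_3\in J$ and a vertex of $\Delta_1$ with $x_1=1$. The edges leaving $\Pi_2$ and $\Pi_3$ span a unit triangle. Its sides lie on $\Pi_1,\Pi_2,\Pi_3$, and $x_J$ is maximal on it. The corresponding face of $\Delta_i$ is $d_i\Sigma_2$. If $d_i\ge3$, this face contains a point of gain $3$ at $\Phi$. This proves the claim.

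In both cases Lemma~\ref{lemma:relation} gives a set $I\supsetneq J$ satisfying (1).

For (2), we may assume that all $d_i$ equal $2$. Note that $x_a\le1$ for bad $a$. Suppose that a lattice point of some $\Delta_i$ has $x_a=x_{a'}=1$, with $a\ne a'$ bad. Then so does a vertex. The functions $1-x_a$ and $1-x_{a'}$ are non-negative integer combinations of the coordinates at this vertex, and their sum is $x_{I\setminus\{a,a'\}}$. Hence $I=I'\sqcup I''$, where $x_{I'}$ and $x_{I''}$ are constant. Both constants equal $1$ on every polytope, since they are positive integers with sum $2$.

There is no linear set, so $|I'|,|I''|\le k$. Each vertex avoids exactly one facet of $I'$ and one of $I''$. By moving along edges we can prescribe both of them. So $k$ points, one from each polytope, suffice to avoid all of $I$. Add the points of Lemma~\ref{lemma:face}, and at most two more for the facets omitted from $J$. We get a free collection of excess at most $\ell+5$, contrary to Proposition~\ref{prop:excess}.

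Thus $x_A\le1$ on every polytope, where $A$ is the set of bad indices. In particular a good index exists, so the facets in $A$ have a common point. Since $A$ is not a linear set, $|A|<k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}(2)]
Let $r$ be the number of indices $i$ with $d_i=2$. We have $r\ge1$, since otherwise any $c$ facets of $I$ would form a linear set. There are at least $n-b+2\ge2$ good indices. Put
\[
t=\max\big(\lceil(n+1-b-r)/2\rceil,\ b+2\big).
\]
Then $\sum d_i+2t\ge c+1$. So we can cover $I$ by $k$ subsets of sizes $d_1,\dots,d_k$, each with at most one bad index, together with $t$ pairs of good indices.

For each of the first $k$ subsets, choose a lattice point of the corresponding $\Delta_i$ that avoids its facets. For each pair $\{j,j'\}$, choose a lattice point of $M_{jj'}$ in a polytope with $d_i=2$. The first of the latter points lies on $c-1$ facets of $I$, hence on at most $b+1$ other facets. By Lemma~\ref{lemma:midpoint}, the remaining $t-1$ points can be chosen so that each of these facets is avoided. The result is a free collection of excess $t$.

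Hence $2t\ge n-\ell$. On the other hand, $2(b+2)\le6\ell+20<n-\ell$. It follows that $n+2-b-r\ge n-\ell$, that is, $b+r\le\ell+2$.

Now use the chart of a vertex of $\Phi_j$, for a good index $j$. Project to the $b$ coordinates that do not correspond to facets in $I$. The $F_i$ become forms of degrees $d_i$ in $c+1$ variables over $\CC(t_1,\dots,t_b)$.

By Lemmas~\ref{lemma:midpoint} and~\ref{lemma:I}, the monomials that occur are exactly those involving a good variable. So a general fiber is a general complete intersection in $\PP^c$ containing a fixed linear space of dimension $|A|-1$. If $A$ is non-empty, then $k=r$ and $|A|-1\le\ell\le(n-b)/2$. A general complete intersection containing a linear space of at most half its dimension is smooth. Eliminating the linear equations gives the required fibration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}(3)]
We apply Lemma~\ref{lemma:Tsen} with $e=n-b$. If $r=1$, then $b\le\ell+1$ and $e\ge2^{\ell+1}-1>2^b-2$. If $r=2$, then $b\le\ell$ and $e\ge2^{b+1}$.

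For $3\le r\le\ell+2$, it suffices to check that
\[
r2^{\ell+2-r}+r^2-2r<\max(2^{\ell+1},\,6\ell+21).
\]
The left side is convex for $r\ge3$. Its values at the two ends are $3\cdot2^{\ell-1}+3$ and $(\ell+1)(\ell+2)$. Both are less than $6\ell+21$ for $\ell\le3$, and less than $2^{\ell+1}$ for $\ell\ge4$.
\end{proof}

\subsection{The case of level zero and one equation}\label{subsection:one}

\begin{lemma}\label{lemma:one}
Theorem~\ref{theorem:main}(1) holds for $k=1$.
\end{lemma}

\begin{proof}
Every $x_\Pi$ takes a value at least $2$, since there is no linear set. Every free collection has length at least $(N+1)/2$. Quadrics are rational, so by Lemma~\ref{lemma:polygon} we may assume that some two-dimensional face $\Phi$ has an interior lattice point.

Starting from this point and using $(*)$, we get a free collection of length at most $\lceil N/2\rceil$. Hence $N$ is odd, and $N\ge5$. Moreover, no point has gain at least $3$ at $\Phi$, since it would reduce the length to $(N-1)/2$.

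Lemmas~\ref{lemma:gain2} and~\ref{lemma:relation} give a set $I$ of $c+1\ge N-1$ facets with $x_I=2$. All its indices are good. As above, $X$ is birational to a fibration into smooth quadrics of dimension $c-1$ over $\PP^b$, where $b\le2$. By Lemma~\ref{lemma:Tsen}, it is rational unless $c=3$ and $b=2$.

We rule out this case. Write $I=\{\Pi_0,\dots,\Pi_3\}$, with $\Phi=\Phi_0$. The polygon $M=M_{01}$ satisfies $2M\supset\Phi_0+\Phi_1$. We claim that some lattice point $v\in M$ lies in the relative interior of a face of $\Delta_1$ of dimension at least $2$.

This is clear if $M$ has an interior lattice point. In every direction, $\Phi_0$ has lattice width at least $2$ and $\Phi_1$ has lattice width at least $1$. So $M$ does not have width one, and it remains to consider $M=2\Sigma_2$.

Let $\lambda_1,\lambda_2,\lambda_3$ be the primitive inner normals of $M$. The quantity $\sigma(\Gamma)=-\sum_j\min_\Gamma\lambda_j$ is additive under Minkowski sums. We have $\sigma(2M)=4$, $\sigma(\Phi_0)\ge3$ and $\sigma(\Phi_1)\ge1$. Therefore $\frac12(\Phi_0+\Phi_1)$ meets every side of $M$. Let $v$ be the midpoint of a side. The smallest face containing $v$ contains this side, and hence meets $\Phi_0$ and $\Phi_1$. This proves the claim.

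The point $v$ lies on $\Pi_2$, on $\Pi_3$, and on at most one further facet. By Lemma~\ref{lemma:midpoint}, some lattice point of $M_{23}$ avoids all of them. This gives a free collection of length $2<(N+1)/2$, a contradiction.
\end{proof}

\subsection{The case of level zero and several equations}\label{subsection:several}

We recall the description of toric extremal rays from~\cite{Re83}. An extremal ray of $P$ determines facet functions $x_1,\dots,x_r,y_1,\dots,y_s$ and positive integers $a_1,\dots,a_s$ such that
\[
x_1+\dots+x_r=d_i+a_1y_1+\dots+a_sy_s\quad\text{on }\Delta_i.
\]
Here $d_i=L_i\cdot C\ge1$ for a minimal curve $C$ of the ray, and $-K_P\cdot C=r-\sum a_j$.

The face $E=\{y_1=\dots=y_s=0\}$ corresponds to a $\PP^{r-1}$-bundle over a smooth toric variety $Z$ of dimension $m=N-s-r+1$. The facets meeting $E$ are those of the $x_j$, those of the $y_j$, and those coming from $Z$.

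Over each vertex $z$ of $Z$, the face $E$ contains a simplex $d_i\Sigma_{r-1}$. By (P3), one step from it in the direction of $y_j$ gives a simplex $(d_i+a_j)\Sigma_{r-1}\subset\Delta_i$. A lattice point of such a simplex $e\Sigma_{r-1}$ can be chosen to avoid any prescribed set of at most $e$ of the $x$-facets.

\begin{lemma}\label{lemma:several}
Theorem~\ref{theorem:main}(1) holds for $k\ge2$.
\end{lemma}

\begin{proof}
Put $t=\lfloor(n-1)/2\rfloor\ge1$ and $q=k+t$. Then $2q\ge N+k-2\ge N$. By Proposition~\ref{prop:excess}, there is no free collection of length $q$, and $K_P+\sum L_i+tL_1$ has no sections. Nef divisors on $P$ are globally generated, so this divisor is negative on some extremal ray. For this ray,
\[
r\ge\sum a_j+\sum d_i+t+1.
\]
Note that a vertex of $Z$ and its $m$ neighbours lie on no common facet.

\emph{Case 1: $s=0$.} We have $d=\max d_i\ge2$, since otherwise $r-1$ of the $x$-facets would form a linear set. So $r\ge q+2$ and $m+1\le N-q\le q$.

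Place $q$ points over a vertex of $Z$ and its neighbours, using each of these vertices. Take the $t$ additional points from a polytope with $d_i=d$. No such collection is free, so $\sum d_i+td\le r-1$. Equivalently,
\[
\sum(d_i-1)+td+m\le n.
\]
Since $2t\ge n-2$, this forces $d=2$ and $\sum(d_i-1)+m\le2$. Thus $X$ is birational to a quadric, to a quadric fibration over $\PP^1$, or to a smooth intersection of two quadrics. It is rational by Lemma~\ref{lemma:Tsen}.

\emph{Case 2: $s\ge1$.} Now $m+1+s=N-r+2\le q$. Choose $m+1$ points of $E$, over a vertex $z$ and over its neighbours. Choose the other $q-m-1$ points one step away from $E$, using every direction $y_j$. These points avoid all facets other than the $x$-facets. They can also be made to avoid a prescribed set of up to
\[
m+1+2(q-m-1)=r+(2q-N+s-2)
\]
of the $x$-facets. The collection is not free, so $2q=N$ and $s=1$. In particular $k=2$, and the count falls short by exactly one. Hence also $a_1=d_1=d_2=1$.

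Write $y=y_1$. Let $T_z=2\Sigma_{r-1}$ be the simplex at height $y=1$ over $z$.

Suppose that $m\ge1$, and that $T_z\ne T_{z'}$ in some $\Delta_i$ for adjacent vertices $z,z'$. Let $\Pi$ be the facet that contains $z$ but not $z'$. Then $x_\Pi$ is positive at the midpoint of some edge of $T_{z'}$. Use this midpoint in place of the point of $E$ over $z'$. It avoids one more $x$-facet, so the collection becomes free, a contradiction.

Hence all $T_z$ coincide, and this simplex lies on every facet in the set $J$ of facets coming from $Z$. Each vertex of $E$ is joined to it by an edge of length $1$. So $x_J+y=1$ on $E$ and on $T_z$, and hence on $\Delta_i$. Since $|J|\ge2=k$, the set $J$ is linear, a contradiction.

Thus $m=0$ and $r=N$. Suppose that $y$ exceeds $1$ on both polytopes. Choose all $q=N/2$ points in the slices $T_z$, so that every $x$-facet is avoided. Their sum is an interior point of the corresponding Minkowski sum, which is impossible.

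So $y\le1$ on one of the polytopes. Then $P$ is the blow-up of $\PP^N$ at a point, and $L_i=e_iH-E$ with $e_i\ge2$. If $e_i\ge3$, then a point with $y=2$ avoids three $x$-facets and again makes up the shortfall. Hence $e_1=e_2=2$. So $X$ is birational to a smooth intersection of two quadrics of dimension $n\ge3$, which is rational.
\end{proof}

\section{The table}\label{section:table}

The table summarizes the bounds for the complete intersections of Theorem~\ref{theorem:main}. The second column gives the dimension of the stably irrational variety of Example~\ref{example:sharp}. The third gives the range in which we prove rationality, using that $n\equiv\ell\pmod2$ for $\ell\ge1$. We do not claim optimality for $1\le\ell\le4$.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Level $\ell$ & Irrational example & Rational for & Proof\\
\hline
$0$ & none & $n\ge3$ & \ref{lemma:one}, \ref{lemma:several}\\
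\hline
$1$ & $n=3$ & $n\ge29$ & \S\ref{subsection:large}\\
\hline
$2$ & $n=8$ & $n\ge36$ & \S\ref{subsection:large}\\
\hline
$3$ & $n=17$ & $n\ge43$ & \S\ref{subsection:large}\\
\hline
$4$ & $n=34$ & $n\ge50$ & \S\ref{subsection:large}\\
\hline
$\ge5$ & $n=2^{\ell+1}+\ell-2$ & $n\ge2^{\ell+1}+\ell$ & \S\ref{subsection:large}\\
\hline
\end{tabular}
\end{center}

\end{document}
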